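% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\pagewidth{6.0in}
\vsize8.0in
\parindent=6mm
\parskip=3pt
\baselineskip=16pt
\tolerance=10000
\widestnumber\key{BGHS}

\define\R{\Bbb R}

\topmatter

\title
Sharp Sobolev estimates for averages over analytic submanifolds
\endtitle

\abstract
For large $p$ we determine, up to the endpoint, the $L^p$ Sobolev regularity of averages over all real analytic hypersurfaces and ruled surfaces in $\R^n$, over generic analytic submanifolds of codimension two, and over all analytic submanifolds of $\R^4$. The answer depends only on the dimensions of the linear images of the submanifold.
\endabstract

\endtopmatter

\document
Let $M\subset\R^n$ be a connected real analytic submanifold of dimension $1\le k<n$. Let $\mu$ be surface measure on $M$ multiplied by a nonzero function $0\le\phi\in C_c^\infty(M)$, and put
$$
Tf(x)=\int f(x-y)\,d\mu(y)\,.
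$$
With $H^{s,p}$ denoting the usual $L^p$ Sobolev space, our problem is this:
$$
\text{\it When $p$ is large, how large can $s$ be in}\;\;
T:L^p(\R^n)\rightarrow H^{s,p}(\R^n)\,\text{\it ?}
$$
By duality this is also the problem for $p$ near $1$.

Oberlin, Smith and Sogge \cite{OSS} showed that for the helix one can do better than interpolating between $L^2$ and $L^\infty$. Pramanik and Seeger \cite{PS} then reached the optimal order $1/p$ for large $p$. This was extended to curves in $\R^4$ in \cite{BGHS}, and to curves in $\R^n$ by Ko, Lee and Oh \cite{KLO}. For $k\ge2$, the general results that we know of, such as \cite{G1}, \cite{G2}, \cite{G3} and \cite{Gr}, rest on interpolation with $L^2$ estimates.

Call the image of $M$ under a linear surjection $L:\R^n\to\R^d$ a {\it shadow} if its dimension, meaning the maximal rank of $L|_M$, is less than $d$. Set
$$
\kappa=\kappa(M)=\text{the least dimension of a shadow of }M\,.
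$$
Thus $\kappa\le k$, and $\kappa=0$ exactly when $M$ lies in a hyperplane.

We call a submanifold of codimension two {\it diagonalizable} if, at each point of an open dense set, there is a basis of normals whose second fundamental forms $H_1,H_2$ have $H_2$ invertible and $H_2^{-1}H_1$ diagonalizable over $\Bbb C$. This holds if the eigenvalues are distinct at a single point, which is the generic case. It also holds for every hypersurface of a sphere.

\proclaim{Theorem}
For every $M$ and $2\le p<\infty$, the operator $T$ fails to map $L^p$ to $H^{s,p}$ if $s>\kappa/p$. Suppose that one of the following holds:
\roster
\item"(a)" $M$ is a hypersurface;
\item"(b)" $M$ has codimension two and is diagonalizable;
\item"(c)" $M$ is a ruled surface, or $\kappa\le1$;
\item"(d)" $n\le4$.
\endroster
Then there is a $p_0<\infty$ such that
$$
T:L^p(\R^n)\rightarrow H^{s,p}(\R^n)\qquad
\text{for }\ p_0\le p<\infty\,,\quad s<\kappa/p\,.
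\tag1
$$
\endproclaim

For a hypersurface, $n-1-\kappa$ is the dimension of the space of vectors that are everywhere tangent to $M$. So for large $p$, {\it every analytic hypersurface other than a cylinder smooths as much as the sphere does}, up to the endpoint. An example is a regular piece of the envelope of the osculating hyperplanes of $(t,\dots,t^n)$. It has one nonzero principal curvature, so interpolation gives $1/p$, whereas the true order is $(n-1)/p$. In $\R^4$, the order is $1/p$ for $(t_1,t_2,t_1^2,t_2^2)$ and $2/p$ for $(t_1,t_2,t_1^2+t_2^3,t_2^2+t_1^3)$.

We also obtain an analogue of Wolff's theorem \cite{W} on unions of circles.

\proclaim{Corollary}
In cases {\rm(a)--(d)}, the sum $E+M$ has positive measure for every Borel set $E$ of Hausdorff dimension greater than $n-\kappa$. The number $n-\kappa$ cannot be lowered.
\endproclaim

Some special cases of the theorem are known. When the Gaussian curvature is not identically zero, (a) follows by interpolation from the damped estimates of Sogge and Stein \cite{SS}. Circular cones are covered by \cite{W} and \cite{BD}; see \cite{T} for the recent progress at small $p$. The case $\kappa=1$ is essentially the theorem for curves. The closest earlier work to (c) is the local smoothing theory of \cite{KLO} and \cite{GMO}, which involves cones over curves. The closest to (a) is the estimate of Chen, Guo and Yang \cite{CGY} for multiparameter families of plane curves.

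Our one deep input is the Parsell--Vinogradov decoupling theorem of Guo and Zhang \cite{GZ}. Restricting it to a subspace gives an inequality for the cone over an arbitrary analytic manifold. We apply this to the cones near which $\widehat\mu$ decays slowly. The gain is governed by the linear span of such a cone, and a small span produces a small shadow.

We expect (1) to hold for every $M$, but we do not prove this. In higher codimension the degenerate normal directions can form curved varieties, which our decomposition does not handle. We also leave open the endpoint $s=\kappa/p$ and the best value of $p_0$.

We begin with the necessary condition. Let $L$ give a shadow of dimension $\kappa$, and suppose that $T:L^p\to H^{s,p}$ with $\kappa/p<s<d/p$. By de Leeuw's restriction theorem for multipliers, and duality, convolution with $L_*\mu$ gains $s$ derivatives on $L^{p'}(\R^d)$. Let $\psi_\lambda=\lambda^d\psi(\lambda\,\cdot)$ be a nonnegative smooth approximate identity. Summing Littlewood--Paley pieces gives
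$$
\|L_*\mu*\psi_\lambda\|_{p'}\le C\lambda^{d/p-s}.
$$
But $L_*\mu$ gives positive mass to a compact piece of a $\kappa$-dimensional manifold. H\"older's inequality on the $C\lambda^{-1}$ neighborhood of this piece bounds the same norm below by $c\lambda^{(d-\kappa)/p}$. This is a contradiction.

We turn to (1), where we may assume $\kappa\ge1$. We may also assume that $\mu$ is carried by a graph $\Phi(t)=(t,\varphi(t))$, with $\varphi$ analytic near a closed ball. Write $\chi(t)\,dt$ for $\mu$ in these coordinates, and $T_\lambda$ for the part of $T$ at frequencies $|\zeta|\sim\lambda\ge2$.

The proof uses finitely many auxiliary functions, such as roots of determinants, null directions and adapted coordinates. All are obtained from $\Phi$ by differentiation, algebraic operations and the implicit function theorem. Outside a closed, nowhere dense, subanalytic set $Z$, the ranks and multiplicities that occur are locally constant. At distance $h$ from $Z$, \L ojasiewicz's inequality bounds the corresponding nonzero minors, and the gaps between distinct roots, from below by $h^C$. Put $R=h^{-C}$ with $C$ large. On balls of radius $1/R$, Cauchy's estimates show that the auxiliary functions are {\it tame}, by which we mean
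$$
|\partial^\alpha g|\le C_\alpha R^{C(1+|\alpha|)}\,.
$$

From now on $O(\cdot)$, $\approx$ and ``bounded below'' allow factors $R^{\pm C}$. Fix a small $\varepsilon>0$. We write $X\lessapprox Y$ if $X\le C_\varepsilon R^C\lambda^{\varepsilon'}Y$, where $\varepsilon'\to0$ with $\varepsilon$. Exponents denoted by $C$ never depend on $\varepsilon$. We shall prove, for one large exponent $p=p_1(n)$, that
$$
\|T_\lambda\|_{p,p}^p\lessapprox\lambda^{-\kappa}
\tag2
$$
when $\chi$ is tame and supported in one such ball.

This implies (1). The part of $\mu$ at distance about $h$ from $Z$ is a sum of at most $h^{-C}$ such terms, and its mass is at most $Ch^c$ for some $c>0$. By interpolation with $L^\infty$, its contribution to $\|T_\lambda\|_{p,p}$ for $p\ge p_1$ is at most
$$
C_\varepsilon\,h^{c(1-p_1/p)-C/p}\,\lambda^{(\varepsilon'-\kappa)/p}\,.
$$
We can sum over dyadic $h$ once $p$ is large, and then over dyadic $\lambda$.

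Powers of $R$ are free in (2). We may therefore assume $\lambda\ge R^C$, and localize $t$ to balls, and $\zeta$ to cones, of size $R^{-C}$. Set
$$
\eta=R^{-C_0}\lambda^{-\varepsilon},
$$
with $C_0$ large. A term is {\it negligible} if its kernel has $L^1$ norm $\lessapprox\lambda^{-N}$ for all $N$. All scales below are rounded to powers of $2$ and are at least $\lambda^{-C}$. The center of a cube $\tau$ is $y_\tau$.

Let $\Gamma(y)=(y^\alpha)_{1\le|\alpha|\le N}$ for $y\in\R^e$, and let $Q=\sum_{1\le|\alpha|\le N}|\alpha|$. Divide the unit cube into cubes $\tau$ of side $\delta$, and let $\widehat f_\tau$ be supported in the $C\delta^N$ neighborhood of $\Gamma(\tau)$. The theorem of \cite{GZ}, which for $e=1$ is due to Bourgain, Demeter and Guth \cite{BDG}, gives for all sufficiently large $p$
$$
\Bigl\|\sum f_\tau\Bigr\|_p^p\le
C_\varepsilon\,\delta^{Q-e(p-1)-\varepsilon}\sum\|f_\tau\|_p^p\,.
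\tag3
$$
See \cite{GZK} for the formulation in terms of Fourier supports. We fix $p=p_1(n)\ge2$ so that (3) holds for all $e\le n$ and $N\le2n$.

Inequality (3) also holds for functions on any Euclidean space whose Fourier supports are carried into these neighborhoods by one linear map $L$. To see this, apply it to $z\mapsto w(z)f_\tau(x+L^*z)$, where $\widehat w$ has very small support, and integrate in $x$. We use (3) through the iteration argument of \cite{PS}; see also \cite{BD}.

\proclaim{Lemma 1}
Let $0<\eta_1\le\lambda^{-\varepsilon}$, and divide a cube of side $\rho_0$ in $\R^e$ into cubes $\tau$ of side $\delta\rho_0$. Suppose that for each dyadic subcube $\sigma$ of side $\rho\in[\delta\rho_0/\eta_1,\,\eta_1\rho_0]$ there is a linear map which, for all $\tau\subset\sigma$, carries the support of $\widehat f_\tau$ to within $\eta_1^{1/2}$ of $\Gamma((y_\tau-y_\sigma)/\rho)$. Then
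$$
\Bigl\|\sum f_\tau\Bigr\|_p^p\le
C_\varepsilon\,\eta_1^{-C}\,\delta^{Q-e(p-1)}\sum\|f_\tau\|_p^p\,.
$$
\endproclaim
\demo{Proof}
Use (3) to pass from cubes of side $\rho$ to cubes of side $\eta_1^{1/(2N)}\rho$. At most $C/\varepsilon$ steps cover the stated range of $\rho$, and the losses multiply to $C_\varepsilon\delta^{-\varepsilon}\le C_\varepsilon\eta_1^{-C}$. The triangle inequality handles the remaining scales at a cost of $\eta_1^{-C}$.
\qed
\enddemo

In the next lemma $a(\zeta)$ is one of the coordinates of $\zeta\in\R^n$, and $\Pi=\{a=0\}$.

\proclaim{Lemma 2}
Let $\xi(y)$, $y\in\R^e$, be a tame immersion of a cube into $U\cap\{a=1\}$, where $U$ is a subspace of dimension $u+1$. Suppose that at each point the vectors $\partial^\alpha\xi$, $|\alpha|\le u$, span $U$, with a minor bounded below. For cubes $\tau$ of side $\delta$, let $\widehat f_\tau$ be supported in
$$
\bigl\{\,a\,(\xi(y)+\omega):\ 1\le a\le2,\ \ |y-y_\tau|\lessapprox\delta,\ \
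\omega\in\Pi,\ \ |\omega|\lessapprox\delta^2\,\bigr\}\,.
$$
Then
$$
\Bigl\|\sum f_\tau\Bigr\|_p^p\lessapprox
\delta^{2(u-e)-e(p-2)}\sum\|f_\tau\|_p^p\,.
$$
\endproclaim
\demo{Proof}
By grouping neighboring cubes we may assume that $y\in3\tau$ and $|\omega|\le\delta^2$. By projecting onto $U$ along a subspace of $\Pi$, and Fubini's theorem, we may assume that $U$ is the whole space.

Put $N=2u+1$. For a cube $\sigma$ of side $\rho\in[\delta,\eta]$, set $f_\sigma=\sum_{\tau\subset\sigma}f_\tau$. Let $K(\sigma)$ be the convex hull of the vectors $\pm\rho^{|\alpha|}\partial^\alpha\xi(y_\sigma)$, $|\alpha|\le N$, and the ball of radius $\delta^2$ in $\Pi$. It contains the ball of radius $R^{-C}\rho^u$. By Taylor's formula, a bounded dilate of it contains the support of $\widehat f_\sigma$.

Divide $\sigma$ into cubes $\sigma'$ of side $\theta\rho=\max(\rho^2,\delta)$. We claim that, with constants independent of $R$,
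$$
|K(\sigma)|\,\|f_\sigma\|_p^p\le C_\varepsilon\lambda^{C\varepsilon}\,
\theta^{-e(p-1)}\sum_{\sigma'}|K(\sigma')|\,\|f_{\sigma'}\|_p^p\,.
\tag4
$$
The lemma follows from this. We reach cubes of side $\eta$, for which $|K(\sigma)|\ge\eta^C$, by the triangle inequality. Then $C\log(1/\varepsilon)$ applications of (4) lead to the cubes $\tau$, for which $|K(\tau)|=O(\delta^{e+2(u-e)})$.

To prove (4), let $P$ be the Taylor polynomial of degree $N$ of $y\mapsto\xi(y_\sigma+\rho y)$. Let $W$ be the space of pairs $(\ell,w)$, where $\ell$ is a linear functional on the polynomials of degree at most $N$, and $w\in\Pi$. Define $\pi:W\to U$ by
$$
\pi(\ell,w)=\ell(P)+(\delta^2+\rho^N)\,w\,,
$$
so that $a(\pi(\ell,w))=\ell(1)$. With $y'=(y_{\sigma'}-y_\sigma)/\rho$, put
$$
B(\sigma')=\bigl\{(\ell,w):\ |\ell((y-y')^\alpha)|\le\theta^{|\alpha|}
\text{ for }|\alpha|\le N,\ \ |w|\le1\bigr\}\,.
$$
Its volume is a constant times $\theta^Q$.

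The Taylor errors lie in $\Pi$ and have size $O(\rho^{N+1})\le\rho^N$, while $K(\sigma')$ contains the ball of radius $R^{-C}\rho^{2u}\ge\rho^N$. Hence each of $\pi B(\sigma')$ and $K(\sigma')$ lies in a bounded dilate of the other. In the same way $K(\sigma)$ is comparable to the image of the unit ball of $W$. Since (4) is invariant under linear changes of variable in $U$, we may regard $U$ as a subspace of $W$ and $\pi$ as the orthogonal projection. Then $|K(\sigma)|$ is comparable to $1$.

We now extend $f_{\sigma'}$ to $W$. Let $B_0=B(\sigma')\cap\ker\pi$. Replacing $B(\sigma')$ by its John ellipsoid shows two things: the product $|B_0|\,|K(\sigma')|$ is comparable to $\theta^Q$, and $\pi$ has a linear right inverse $S$ with $SK(\sigma')\subset CB(\sigma')$. Choose $g$ on $\ker\pi$ with $g(0)=1$, with $\widehat g$ supported in $B_0$, and with $\|g\|_p^p\le C/|B_0|$. Set
$$
F_{\sigma'}(x)=f_{\sigma'}(S^*x)\,g(x-\pi x)\,.
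$$
This agrees with $f_{\sigma'}$ on $U$. Its Fourier transform is supported in $CB(\sigma')\cap\{1\le\ell(1)\le2\}$, and
$$
\theta^Q\,\|F_{\sigma'}\|_p^p\le C\,|K(\sigma')|\,\|f_{\sigma'}\|_p^p\,.
$$

Take $\eta_1=\lambda^{-\varepsilon}$. At a cost of $\lambda^{C\varepsilon}$ we may localize smoothly to $|\ell(1)-b|\le\eta_1$ for a fixed $b$. Lemma 1 then applies: for a cube of side $\rho'$ and center $y_0$, use the map
$$
(\ell,w)\mapsto\bigl(b^{-1}\ell((y-y_0)^\alpha)/{\rho'}^{|\alpha|}\bigr)_{1\le|\alpha|\le N}\,.
$$
Thus $\|\sum F_{\sigma'}\|_p^p$ is bounded by the right side of (4). Finally, $\sum F_{\sigma'}$ has Fourier support in a fixed ball. By Bernstein's inequality its norm controls that of its restriction to $U$, which is $f_\sigma$.
\qed
\enddemo

Lemma 2 will be used as follows. Suppose that the multipliers $m_\tau$ are supported in a common dilate of the sets in the lemma, and that their kernels have $L^1$ norm $\lessapprox\delta^e$. The supports overlap $\lessapprox1$ times. Interpolating the map $f\mapsto(m_\tau(D)f)_\tau$ between $p=2$ and $p=\infty$ gives
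$$
\sum\|m_\tau(D)f\|_p^p\lessapprox\delta^{e(p-2)}\sup_\tau\|m_\tau\|_\infty^2\,\|f\|_p^p\,,
$$
and therefore
$$
\Bigl\|\sum m_\tau(D)\Bigr\|_{p,p}^p\lessapprox
\delta^{2(u-e)}\,\sup_\tau\|m_\tau\|_\infty^2\,.
\tag5
$$

We now prove (2) in cases (a) and (b). Cones of frequencies away from the conormal space give negligible terms. Near a conormal with nondegenerate second fundamental form we have $\widehat\mu=O(\lambda^{-k/2})$, and interpolation bounds the left side of (2) by $O(\lambda^{-k})$. What remains is a narrow cone about a degenerate conormal $\pm\xi(t)$, and by symmetry we take the plus sign.

In case (a), let $\xi=(-\nabla\varphi,1)$ and $H=\varphi''$. In case (b), we may choose coordinates with $\det\varphi_2''\not\equiv0$. For a real root $c(t)$ of $\det(\varphi_1''+c\varphi_2'')$, put
$$
\xi=(-\nabla\varphi_1-c\nabla\varphi_2,\,1,\,c)\,,\qquad
\nu=(-\nabla\varphi_2,\,0,\,1)\,,\qquad H=\varphi_1''+c\varphi_2''\,.
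$$
Then
$$
d\xi(X)=-(HX,0,0)+dc(X)\,\nu\,,\qquad \ker d\xi=\ker H\cap\ker dc\,.
\tag6
$$
In both cases let $r=\dim\ker H$ and $a=\zeta_{k+1}$. We may restrict $a\approx\lambda$ to a dyadic interval.

Let $U$ be the span of the vectors $\xi(t)$, and let $u+1$ be its dimension. The orthogonal projection onto $U$ carries the tangent space at $\Phi(t)$ into $\xi(t)^\perp$. Its rank on $M$ is therefore at most $u$ on an open set, and by analyticity everywhere. Hence
$$
\kappa\le\min(k,u)\,.
\tag7
$$

In case (b), diagonalizability says that $\varphi_2''$ is nondegenerate on $\ker H$, or equivalently that the root $c$ has multiplicity $r$. Since $H$ has constant rank, $(\partial_{X_1}H)(X_2,X_3)=0$ for $X_1,X_2,X_3\in\ker H$. By the symmetry of third derivatives, $dc(X_1)\,\varphi_2''(X_2,X_3)$ is then symmetric in its three arguments. If $r\ge2$, this forces $dc=0$ on $\ker H$. So (a) and (b) are covered by the following two situations.
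\roster
\item"(I)" $\ker d\xi=\ker H$, and in codimension two $\varphi_2''$ is nondegenerate on this space.
\item"(II)" The codimension is two, $r=1$, $dc\ne0$ on $\ker H$, and $c$ is a root of multiplicity $j\le2$.
\endroster
The value $j=2$ is included for use in (d).

{\it Situation} (I). Let $e=k-r$, which is positive since $\kappa\ge1$. Choose coordinates $(y,z)\in\R^e\times\R^r$ in which $\xi=\xi(y)$. In our cone write
$$
\zeta=a\,(\xi(y_0)+\omega)\,,\qquad \omega\in\Pi\,,\quad\omega\perp\partial_y\xi(y_0)\,.
$$
We claim that
$$
\widehat\mu(\zeta)=O\bigl(\lambda^{-e/2}(1+\lambda|\omega|)^{-r/2}\bigr)\,.
\tag8
$$
The function $\xi(y_0)\cdot\Phi(y,z)$ is critical, and hence constant, along $y=y_0$. Its Hessian in $y$ is nondegenerate there. Stationary phase in $y$ gives a factor $\lambda^{-e/2}$ and an integral in $z$ with tame amplitude. The new phase is
$$
a\,\bigl(\text{const}+\omega\cdot\Phi(y_0,z)+O(|\omega|^2)\bigr)\,,
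$$
where the bound on the error also holds for its derivatives in $z$. So it suffices to show that, for $\omega\ne0$, the critical points of $\omega\cdot\Phi(y_0,\cdot)$ are nondegenerate.

We have $\partial_y\xi\cdot\partial_z\Phi=-\xi\cdot\partial_y\partial_z\Phi=0$. By counting dimensions, the annihilator of the vectors $\partial_z\Phi$ is spanned by $\xi$ and the $\partial_y\xi$, together with $\nu$ in codimension two. (By (6) and (I), $\nu$ is independent of the others.) Now $\omega$ is not a combination of $\xi$ and the $\partial_y\xi$. Thus a hypersurface has no critical points. In codimension two, at a critical point,
$$
\omega=b\,\nu+\sum b_i\,\partial_{y_i}\xi(y_0)\,,\qquad |b|\approx|\omega|\,.
$$
Since $\partial_y\xi(y_0)\cdot\Phi(y_0,z)$ is constant in $z$, the Hessian there is $b\,\varphi_2''$ restricted to $\ker H$. This is nondegenerate, which proves (8).

Now localize smoothly to $|\omega|\sim\delta^2$ for dyadic $\delta>\lambda^{-1/2}$, or to $|\omega|\le2\delta^2$ for $\delta=\lambda^{-1/2}$. Localize further to $y_0\in2\tau$, where $\tau$ has side $\delta$, and call the resulting multipliers $m_\tau$. The cutoffs are bump functions adapted to boxes with one side $\lambda$, with $e$ sides $\lambda\delta$, and with the other sides $\lambda\delta^2$. Their kernels therefore have $L^1$ norm $O(1)$.

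Where $|y-y_\tau|\ge\delta/\eta$ we have $|\nabla_y(\zeta\cdot\Phi)|\approx\lambda|y-y_\tau|$. Since $\lambda\delta^2\ge1$, integration by parts shows that this part of $\mu$ contributes negligibly to $m_\tau$. The rest of $\mu$ has mass $\lessapprox\delta^e$. By (5), (8) and (7),
$$
\Bigl\|\sum m_\tau(D)\Bigr\|_{p,p}^p\lessapprox
\delta^{2(u-e)}\,\lambda^{-e}\,(\lambda\delta^2)^{-r}
=\lambda^{-k}\,\delta^{2(u-k)}\le\lambda^{-\min(k,u)}\le\lambda^{-\kappa}\,.
$$
Summing over $\delta$ gives (2).

{\it Situation} (II). By (6), $\xi(t)$ is an immersion, and $\nu=d\xi(X)$ for some $X\in\ker H$. Hence $U$ contains every conormal space. A nonzero vector orthogonal to $U$ would be everywhere tangent to $M$, and every second fundamental form would then be degenerate. So $U=\R^n$, and we have $e=k$, $u=k+1$.

Put $\Psi(t)=\zeta\cdot\Phi(t)/a$ and $w=\zeta_{k+2}/a-c(t)$. Then
$$
\zeta/a=\xi(t)+w\,\nu(t)+(\nabla\Psi(t),0,0)\,,\qquad |\det\Psi''(t)|\approx|w|^j\,.
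\tag9
$$
In the integral defining $\widehat\mu(\zeta)$, localize to $|w|\sim\delta$ for dyadic $\delta>\lambda^{-1/4}$, or to $|w|\le2\delta$ for $\delta=\lambda^{-1/4}$. Localize also to $t\in2\tau$, where $\tau$ has side $\delta$. Since $\lambda\delta^4\ge1$, inserting a further cutoff to $|\nabla\Psi|\le\delta^2/\eta$ makes a negligible change. Let $m_\tau$ be the multiplier obtained in this way.

For fixed $t$ the product of the cutoffs is a bump function adapted to a box in $\zeta$. So the kernel of $m_\tau$ has $L^1$ norm $O(\delta^k)$. We also have $\xi(t)+w\nu(t)=\xi(t+wX)+O(\delta^2)$, so by (9) the support of $m_\tau$ is as required in (5). We claim that
$$
\|m_\tau\|_\infty\lessapprox\lambda^{-k/2}\,\delta^{-1}\,.
\tag10
$$
Given this, (5) yields the bound $\delta^2\cdot\lambda^{-k}\delta^{-2}=\lambda^{-k}$, and (2) follows.

To prove (10), remove the cutoff on $\nabla\Psi$. Choose linear coordinates $(t_1,t')$ in which the $t'$ Hessian of $\Psi$ is nondegenerate. The amplitude varies on the scale $\delta\ge\lambda^{-1/4}$, so stationary phase applies in $t'$. Up to a rapidly decreasing error it gives
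$$
\lambda^{-(k-1)/2}\int e^{-iaG(t_1)}\,b(t_1)\,dt_1\,.
$$
Here $b=O(1)$ and $b'=O(\delta^{-1})$, and $b$ is supported where the critical point lies in the support of the amplitude. In particular it is supported in an interval of length $O(\delta)$. For $\delta=\lambda^{-1/4}$ this already gives (10). For larger $\delta$, on the support of $b$ and within $R^{-C}\delta$ of it,
$$
|G''|=|\det\Psi''|\,/\,|\det\Psi''_{t't'}|\approx\delta^j\ge\delta^2\,,
$$
and van der Corput's lemma gives (10). This completes (a) and (b).

For (c) we need one more lemma. Its decomposition by the sizes of derivatives follows the ideas of \cite{BGHS} and \cite{KLO}.

\proclaim{Lemma 3}
Let $v(t)$ be a tame curve in $\R^n$, and let $A\ge1$ and $N\le n$. Let $m(\zeta)=\int_0^1b(t,\zeta)\,dt$, where the kernel of each $b(t,\cdot)$ has $L^1$ norm $O(1)$. Suppose that on the support of $b$
$$
|\zeta|\approx\lambda\,,\qquad|\zeta\cdot v(t)|\le A\,,\qquad
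\max_{1\le i\le N}|\zeta\cdot v^{(i)}(t)|\approx\lambda\,.
$$
Then $\|m(D)\|_{p,p}^p\lessapprox(A/\lambda)^2$.
\endproclaim
\demo{Proof}
At a logarithmic cost we may localize, for $1\le i\le N$, to $|\zeta\cdot v^{(i)}(t)|\sim A_i$ with $A_i>1$ dyadic, or to $|\zeta\cdot v^{(i)}(t)|\le2A_i$ with $A_i=1$. Set $\Omega(\rho)=\max_iA_i\rho^i$, so that $\Omega(1)\approx\lambda$. We may assume $\Omega(1)>A$, and we define $\delta<1$ by $\Omega(\delta)=A$. Write $m_\tau$ for the part of the integral over an interval $\tau$.

Divide $[\delta,1]$ into at most $N$ intervals $[\rho_-,\rho_+]$ on each of which $\Omega(\rho)=A_j\rho^j$ for a single $j$. Necessarily $A_j>1$. We use Lemma 1 to pass from intervals of length $\rho_+$ to intervals $\tau$ of length $\rho_-$.

At a cost of $\eta^{-C}$, we may restrict $t$ to an interval of length $\eta\rho_+$, and localize $\zeta$ so that $\zeta\cdot v^{(j)}=q\,(1+O(\eta))$ on that interval. Here $q$ is fixed and $|q|\sim A_j$. Let $\sigma\supset\tau$ have center $t_\sigma$ and length $\rho\in[\rho_-/\eta,\eta\rho_+]$. For $i\ne j$ we have $A_i\rho^i=O(\eta A_j\rho^j)$, and the same bound holds for $A$ and for $\lambda\rho^{N+1}$. For $\zeta$ in the support of $m_\tau$, expand about a point $t\in\tau$ with $b(t,\zeta)\ne0$. This gives
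$$
l!\,(-\rho)^{-l}\,q^{-1}\,\zeta\cdot v^{(j-l)}(t_\sigma)
=\bigl((t_\tau-t_\sigma)/\rho\bigr)^l+O(\eta)\,,\qquad1\le l\le j\,.
$$
So Lemma 1 applies with $e=1$ and $Q=j(j+1)/2\ge2j-1$.

The product of the numbers $(\rho_-/\rho_+)^j$ is $A/\Omega(1)$. Hence, for intervals $\tau$ of length $\delta$,
$$
\|m(D)f\|_p^p\lessapprox(A/\lambda)^2\,\delta^{-p}\sum\|m_\tau(D)f\|_p^p\,.
$$
The kernel of $m_\tau$ has $L^1$ norm $O(\delta)$. By interpolation it remains to show that each $\zeta$ lies in the support of $O(1)$ of the $m_\tau$.

Let $g(t)=\zeta\cdot v(t)$. Let $j\le i$ be the exponents of $\Omega$ on the first and last of the intervals $[\rho_-,\rho_+]$. On an interval of length $R^{-C}$ that meets the support of $b(\cdot,\zeta)$, we have $|g^{(i)}|\ge A_i/4$ throughout. By Rolle's theorem, the subset where $|g^{(j)}|\ge A_j/4$ and $|g|\le A$ is a union of boundedly many intervals. Each has length at most $C(A/A_j)^{1/j}=C\delta$.
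\qed
\enddemo

Suppose first that $M$ is a curve $\gamma$ with $\det(\gamma',\dots,\gamma^{(n)})$ bounded below. The part of $\widehat\mu$ where $|\zeta\cdot\gamma'(t)|\ge\lambda^{1/2}/\eta$ is negligible. Lemma 3, with $v=\gamma'$, gives $\|T_\lambda\|_{p,p}^p\lessapprox\lambda^{-1}$.

The same bound holds whenever $\kappa\ge1$. Indeed, some polynomial curve in the parameter ball has an image under $\Phi$ that lies in no hyperplane. The above determinant for this image is nonzero somewhere. Recentering there, we get a polynomial curve $y(\theta)$ with $y(0)=0$ such that the determinant for $\theta\mapsto\Phi(t+y(\theta))$ at $\theta=0$ is not identically zero in $t$. Include its zeros in $Z$. Replacing $t$ by $t+y(\theta)$ and averaging over small $\theta$ writes $\mu$ as an integral of measures on such curves. This settles the case $\kappa=1$.

Now let $M$ be a ruled surface. We recall a classical fact: a surface whose second fundamental forms span the multiples of one nondegenerate form $q$ lies in an affine $3$-space. Indeed, if $\xi$ is a conormal field with $\xi\cdot\Phi''=0$, then $\partial_i\xi$ is conormal. The expression $\partial_i\xi\cdot\partial_j\partial_l\Phi=c_iq_{jl}$ is symmetric in $i,j,l$, so $c_i=0$. Thus these $\xi$ fill a constant space of dimension $n-3$.

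Surfaces in a $3$-space are covered by (a) or have $\kappa=0$. For the others, the ruling is generically the only common null direction of the second fundamental forms. It is thus a rational function of the derivatives of $\Phi$, and off $Z$ we have a tame parametrization $\gamma(t)+y\,v(t)$.

Let $V$ be the span of the $v(t)$, and let $N+1$ be its dimension. If $V$ has codimension at least two, projection along $V$ shows that $\kappa\le1$. If $V$ is a hyperplane, then $\gamma'\notin V$ off $Z$, because $\kappa\ge1$. Integration by parts in $t$ then disposes of the frequencies in a narrow cone about $V^\perp$. For the other frequencies, and for all frequencies when $V=\R^n$, we have $\max_{0\le i\le N}|\zeta\cdot v^{(i)}|\approx\lambda$, since the Wronskian of $v$ in $V$ is bounded below.

Localize to $|\zeta\cdot v(t)|\sim A$ for dyadic $A>1$, or to $|\zeta\cdot v(t)|\le2$ for $A=1$. For fixed $t$, the integral in $y$ then has a kernel of $L^1$ norm $O(A^{-2})$. This suffices when $A\ge\lambda^{1/2}$, and Lemma 3 applies to smaller $A$. Summing gives $\|T_\lambda\|_{p,p}^p\lessapprox\lambda^{-2}$, which proves (c).

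For (d), only surfaces in $\R^4$ that lie in no hyperplane remain. If the quadratic form $\det(\zeta_3\varphi_1''+\zeta_4\varphi_2'')$ has nonzero discriminant somewhere, we are in case (b). Up to a constant, this discriminant is the resultant of the binary forms $\varphi_1''$ and $\varphi_2''$. So we may assume that they have a common linear factor $\ell$.

If the two forms are independent, they span the products of $\ell$ with all linear forms. The only degenerate member is then $\ell^2$, which gives a double root. If they are dependent, they are multiples of $\ell^2$, by the classical fact above. In either case $\ell$ is real. Choose coordinates $(y,t)$ with $\partial_y$ spanning its kernel, and let $\xi$ be a conormal field whose form is a nonzero multiple of $\ell^2$. In the independent case normalize $\xi$ as in (6). Then
$$
\Phi_{yy}=b_1\Phi_t+b_2\Phi_y\,,\qquad\xi\cdot\Phi_{yt}=0\,,\qquad\xi\cdot\Phi_{tt}\ne0\,.
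$$
Differentiating the second relation in $y$ and the first in $t$ gives
$$
\xi_y\cdot\Phi_{yt}=-b_1\,\xi\cdot\Phi_{tt}\,.
$$
In the dependent case $\Phi_{yt}$ is tangent and $\xi_y$ is conormal, so $b_1=0$. In the independent case, either we are in situation (II) with $j=2$, or else $\xi_y=0$ by (6), and again $b_1=0$. When $b_1=0$ the $y$-curves are straight lines, and the argument for ruled surfaces applies. This completes the proof of the theorem.

Finally we prove the corollary. By Frostman's lemma, $E$ carries a compactly supported probability measure $\vartheta$ with $\vartheta(B(x,\rho))\le C\rho^\alpha$ for some $\alpha>n-\kappa$. Its part at frequency $\lambda$ has $L^{p'}$ norm at most $C\lambda^{(n-\alpha)/p}$. The dual form of (1) shows that $\mu*\vartheta\in L^{p'}$, so $E+M$ has positive measure.

For sharpness, let $L$ give a shadow of dimension $\kappa$, and let $F\subset\R^d$ be a self-similar set of dimension just below $d-\kappa$. Then $F+L(M)$ has measure zero. So $E=L^{-1}F$ has dimension just below $n-\kappa$, and $E+M$ has measure zero.

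\Refs

\ref\key BGHS \by D. Beltran, S. Guo, J. Hickman and A. Seeger \paper Sobolev improving for averages over curves in $\R^4$ \jour Adv. Math. \vol 393 \yr 2021 \endref

\ref\key BD \by J. Bourgain and C. Demeter \paper The proof of the $l^2$ decoupling conjecture \jour Ann. of Math. \vol 182 \yr 2015 \endref

\ref\key BDG \by J. Bourgain, C. Demeter and L. Guth \paper Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three \jour Ann. of Math. \vol 184 \yr 2016 \endref

\ref\key CGY \by M. Chen, S. Guo and T. Yang \paper A multi-parameter cinematic curvature \paperinfo arXiv:2306.01606 \endref

\ref\key GMO \by S. Gan, D. Maldague and C. Oh \paper Sharp local smoothing estimates for curve averages \paperinfo arXiv:2507.09696 \endref

\ref\key G1 \by M. Greenblatt \paper $L^p$ Sobolev regularity of averaging operators over hypersurfaces and the Newton polyhedron \paperinfo arXiv:1802.03814 \endref

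\ref\key G2 \bysame \paper $L^p$ Sobolev regularity for a class of Radon and Radon-like transforms of various codimension \paperinfo arXiv:1803.09679 \endref

\ref\key G3 \bysame \paper Hessian determinants and averaging operators over surfaces in $\R^3$ \paperinfo arXiv:2112.01461 \endref

\ref\key Gr \by P. Gressman \paper Rank and regularity for averages over submanifolds \paperinfo arXiv:0802.0428 \endref

\ref\key GZ \by S. Guo and R. Zhang \paper On integer solutions of Parsell--Vinogradov systems \jour Invent. Math. \vol 218 \yr 2019 \endref

\ref\key GZK \by S. Guo and P. Zorin-Kranich \paper Decoupling for moment manifolds associated to Arkhipov--Chubarikov--Karatsuba systems \jour Adv. Math. \vol 360 \yr 2020 \endref

\ref\key KLO \by H. Ko, S. Lee and S. Oh \paper Sharp smoothing properties of averages over curves \jour Forum Math. Pi \vol 11 \yr 2023 \endref

\ref\key OSS \by D. Oberlin, H. F. Smith and C. D. Sogge \paper Averages over curves with torsion \paperinfo arXiv:math/9912205 \endref

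\ref\key PS \by M. Pramanik and A. Seeger \paper $L^p$ regularity of averages over curves and bounds for associated maximal operators \jour Amer. J. Math. \vol 129 \yr 2007 \endref

\ref\key SS \by C. D. Sogge and E. M. Stein \paper Averages of functions over hypersurfaces in $\R^n$ \jour Invent. Math. \vol 82 \yr 1985 \endref

\ref\key T \by F. Temur \paper The square function estimates for cones in arbitrary dimensions and elliptic quadrics \paperinfo arXiv:2611.07085 \endref

\ref\key W \by T. Wolff \paper Local smoothing type estimates on $L^p$ for large $p$ \jour Geom. Funct. Anal. \vol 10 \yr 2000 \endref

\endRefs

\enddocument
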